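\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cHR}{\mathcal{H}_{\mathbb{R}}}
\newcommand{\cFq}{\mathcal{F}_q}
\newcommand{\exE}{\mathbb{E}}
\newcommand{\VN}{\textup{VN}}
\newcommand{\VNHecke}{\VN_q(W)}
\newcommand{\rad}{\mathrm{rad}}

\title{Short proofs for masas in $q$-deformed von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
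We give a short proof of the theorem of Caspers, Skalski and Wasilewski that the radial subalgebra of a Hecke von Neumann algebra of $(\Z/2\Z)^{*L}$, $L\geq 3$, is a singular masa with Puk\'anszky invariant $\{\infty\}$. All three assertions are read off from one spectral model, valid for every $q>0$, which comes from a single commutation relation between two isometries. We also give a short proof of their result that distinct generator masas of a $q$-Gaussian algebra are not unitarily conjugate.
\end{abstract}

\subjclass[2020]{Primary: 46L10, Secondary: 46L65}

\keywords{maximal abelian subalgebras; singular masas; Puk\'anszky invariant; Hecke von Neumann algebra; $q$-Gaussian algebras}

\maketitle

\section{Introduction}

This paper is concerned with the radial subalgebra of the Hecke von Neumann algebra $\VNHecke$ of the group $W=(\Z/2\Z)^{*L}$. Its prototype, the radial subalgebra of $\VN(\mathbb{F}_n)$, was shown to be maximal abelian by Pytlik \cite{Pytlik}, and singular with Puk\'anszky invariant $\{\infty\}$ by R\u{a}dulescu \cite{Radulescu}; for other free products see \cite{Trenholme} and \cite{BocaRad}. Caspers, Skalski and Wasilewski \cite{CSW} established the same three properties in the Hecke case. They obtain maximality from an approximation argument in the manner of Pytlik. For the invariant they follow R\u{a}dulescu: they compute the Gram matrices of certain doubly indexed families of vectors, prove Riesz basis estimates, and compare two systems of recursively defined coefficients. Singularity then follows from a criterion of Popa \cite{PopaScan}.

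Two other arguments are known for free groups. A counting estimate of Sinclair and Smith \cite{SinclairSmith} gives maximality and singularity together, though not the Puk\'anszky invariant; Freslon and Vergnioux \cite{FV} carried this strategy over to free orthogonal quantum groups. Dykema and Mukherjee \cite{DM} determined the whole bimodule of the radial masa, taking R\u{a}dulescu's computations as input.

Here we determine the bimodule directly and deduce everything from it (Theorem \ref{Thm=Main}). On the orthogonal complement of the radial vectors, left and right multiplication by the radial generator are, up to an affine change of variable, the operators $a+a^*$ and $b+b^*$ for two isometries $a$ and $b$. If $a^*$ and $b^*$ both annihilate a vector $\xi$, then the Chebyshev polynomials of these operators send $\xi$ to $a^m\xi$ and $b^n\xi$. The joint spectral measure of $\xi$ is therefore determined by the numbers $\langle b^n\xi,a^m\xi\rangle$, which take a few lines to compute. None of the steps of \cite{CSW} listed above is needed, nor is any counting estimate or any result about the undeformed case. Factoriality plays no role, so the restriction $q\in[\frac{1}{L-1},1]$ under which singularity and the invariant are obtained in \cite{CSW} disappears.

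Several ingredients are borrowed. The spaces $E_l$ below are those of R\u{a}dulescu, and the numbers just mentioned are particular entries of his Gram matrices. The passage from moments to a spectral density by means of orthogonal polynomials is used in \cite{DM} and \cite{FV}. The operator which deletes a letter from a word is a classical tool on trees, see for example \cite{PytlikSzwarc}. The saving comes from using the Chebyshev polynomials in place of the polynomials orthogonal for the trace, and from letting each of them act on one side only.

The paper is arranged as follows. In Section \ref{Sect=Radial} we state the main theorem and introduce the two isometries. In Section \ref{Sect=Model} we construct the spectral model and prove the theorem. Section \ref{Sect=Gaussian}, which is independent of the others, treats the remaining result of \cite{CSW}, on generator masas in $q$-Gaussian algebras.

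\vspace{0.3cm}

\noindent {\bf Notation.} A von Neumann subalgebra $\cA\subseteq\cM$ is a {\bf masa} if $\cA'\cap\cM=\cA$. It is {\bf singular} if every unitary $u\in\cM$ with $u\cA u^*\subseteq\cA$ belongs to $\cA$. When $\cM$ has a given faithful normal trace, $\exE_{\cA}$ stands for the trace-preserving conditional expectation onto $\cA$. We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and use the convention $0^0=1$.

\section{The radial algebra and two isometries}\label{Sect=Radial}

Let $L\geq 3$ and put $d=L-1$. Let $W=(\Z/2\Z)^{*L}$, with its canonical set $S$ of $L$ generators and word length $|\cdot|$. Fix $q>0$ and put $p=(q-1)/\sqrt{q}$. The {\bf Hecke von Neumann algebra} $\VNHecke$ is generated by the self-adjoint operators $T_s$, $s\in S$, given on $\ell^2(W)$ by
\[
T_s\delta_w=\begin{cases}\delta_{sw} & \textup{if } |sw|>|w|,\\ \delta_{sw}+p\,\delta_w & \textup{if } |sw|<|w|.\end{cases}
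\]
Replacing $sw$ by $ws$ defines operators $T_s^r$. We use only the following basic facts (see \cite{Dymara} and \cite[Chapter 19]{Davis}): the $T_s^r$ commute with $\VNHecke$, and $\Omega=\delta_e$ is a cyclic and separating trace vector for $\VNHecke$.

\begin{dfn}
Put $h=\sum_{s\in S}T_s$ and $R_h=\sum_{s\in S}T_s^r$. The {\bf radial algebra} is $\cB=\{h\}''$, and we write $\cB_r=\{R_h\}''$. The space $\ell^2(W)_{\rad}$ of {\bf radial vectors} is the closed span of the vectors $\chi_n=\sum_{|w|=n}\delta_w$, $n\in\N_0$, and $P_{\rad}$ is the projection onto it.
\end{dfn}

The main theorem reads as follows.

\begin{thm}\label{Thm=Main}
For all $L\geq3$ and $q>0$ the radial algebra $\cB$ is a singular masa in $\VNHecke$. Its Puk\'anszky invariant is $\{\infty\}$, that is, $(\cB\cup\cB_r)'(1-P_{\rad})$ is homogeneous of type ${\rm I}_\infty$.
\end{thm}

Let $Q_n$ be the projection onto the span of $\{\delta_w:|w|=n\}$, and define bounded operators on $\ell^2(W)$ by
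\[
a\delta_w=\frac{1}{\sqrt d}\sum_{s\in S,\ |sw|>|w|}\delta_{sw},\qquad
b\delta_w=\frac{1}{\sqrt d}\sum_{s\in S,\ |ws|>|w|}\delta_{ws}.
\]
Their adjoints annihilate $\Omega$. On the other basis vectors $\sqrt d\,a^*$ deletes the first letter and $\sqrt d\,b^*$ deletes the last one. A word $w\neq e$ is shortened by exactly one generator on each side, so
\begin{equation}\label{Eqn=h}
h=\sqrt d\,(a+a^*)+p(1-Q_0),\qquad R_h=\sqrt d\,(b+b^*)+p(1-Q_0).
\end{equation}

We have $a\chi_n=b\chi_n=d^{-1/2}\chi_{n+1}$, and $a^*\chi_n=b^*\chi_n$ is a multiple of $\chi_{n-1}$ for $n\geq1$. Thus $\ell^2(W)_{\rad}$ reduces $a$, $b$, $h$ and $R_h$, and $h=R_h$ on this space. Moreover $h^n\Omega$ is $\chi_n$ plus a combination of $\chi_0,\ldots,\chi_{n-1}$, whence
\begin{equation}\label{Eqn=Radial}
\overline{\cB\Omega}=\ell^2(W)_{\rad}.
\end{equation}

From now on we work on
\[
K=\ell^2(W)\ominus\ell^2(W)_{\rad}=\bigoplus_{n\geq1}K_n,\qquad K_n=Q_n\ell^2(W)\ominus\C\chi_n .
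\]
Here $K_0=\{0\}$ and $\dim K_n=Ld^{n-1}-1$ for $n\geq1$. Both $a$ and $b$ map $K_n$ into $K_{n+1}$, and their adjoints map $K_{n+1}$ into $K_n$. Let $X$ and $Y$ be the restrictions of $a+a^*$ and $b+b^*$ to $K$. By \eqref{Eqn=h},
\begin{equation}\label{Eqn=XY}
h|_K=p+\sqrt d\,X,\qquad R_h|_K=p+\sqrt d\,Y.
\end{equation}
In particular $X$ and $Y$ commute, and they do not depend on $q$.

\begin{lem}\label{Lem=Relation}
On $K$ we have $a^*a=b^*b=1$ and $a^*b=ba^*-\frac1d Q_1$.
\end{lem}

\begin{proof}
It suffices to check the identities on $\delta_w$ for $w\neq e$. Such a word has $d$ one-letter extensions on each side, which gives $a^*a\delta_w=b^*b\delta_w=\delta_w$. If $|w|\geq2$, then deleting the first letter commutes with appending a letter on the right, so $a^*b\delta_w=ba^*\delta_w$. Finally, for $s\in S$,
\[
d\,(a^*b-ba^*)\delta_s=\sum_{t\in S\setminus\{s\}}\delta_t-\sum_{t\in S}\delta_t=-\delta_s. \qedhere
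\]
\end{proof}

\section{The spectral model, singularity and the Puk\'anszky invariant}\label{Sect=Model}

Let $d\sigma(x)=\frac{1}{2\pi}\sqrt{4-x^2}\,dx$ be the semicircle law on $[-2,2]$, and let $\mu=\sigma\otimes\sigma$. Theorem \ref{Thm=Main} will be a direct consequence of the following description of $X$ and $Y$.

\begin{thm}\label{Thm=Model}
There is a unitary $K\to L^2(\mu)\otimes\ell^2(\N)$ which carries $X$ and $Y$ to the operators of multiplication by the coordinates $x$ and $y$.
\end{thm}

\subsection{Proof of Theorem \ref{Thm=Model}}

For $l\in\N$ put
\[
E_l=K_l\ominus(aK_{l-1}+bK_{l-1})=K_l\cap\ker a^*\cap\ker b^*.
\]

\begin{lem}\label{Lem=Cyclic}
Every $E_l$ is non-zero, and a closed subspace of $K$ which contains all the $E_l$ and is invariant under $X$ and $Y$ equals $K$.
\end{lem}

\begin{proof}
As $d\geq2$, we have $\dim K_l>2\dim K_{l-1}$, so $E_l\neq\{0\}$. A subspace as in the statement contains $K_1=E_1$. If it contains $K_j$ for all $j<l$, then for $\zeta\in K_{l-1}$ it contains $a\zeta=X\zeta-a^*\zeta$ and $b\zeta=Y\zeta-b^*\zeta$. Hence it contains $K_l=E_l+aK_{l-1}+bK_{l-1}$.
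\end{proof}

Let $U_n$ be the monic Chebyshev polynomials of the second kind, defined by $U_0=1$, $U_1=x$ and $xU_n=U_{n+1}+U_{n-1}$. They satisfy $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$, so they are orthonormal in $L^2(\sigma)$ and $|U_n|\leq n+1$ on $[-2,2]$. Put $r_1=-1/d$ and $r_l=0$ for $l\geq2$.

\begin{lem}\label{Lem=Moments}
For $\xi\in E_l$, $\eta\in E_{l'}$ and $m,n\in\N_0$ we have
\[
\langle U_m(X)U_n(Y)\xi,\eta\rangle=\delta_{m,n}\,r_l^{\,n}\,\langle\xi,\eta\rangle .
\]
\end{lem}

\begin{proof}
Since $a^*\eta=0$ and $a^*a=1$, we have $X\eta=a\eta$ and $Xa^m\eta=a^{m+1}\eta+a^{m-1}\eta$ for $m\geq1$. Thus $U_m(X)\eta=a^m\eta$. In the same way $U_n(Y)\xi=b^n\xi$, so the left hand side is $\langle b^n\xi,a^m\eta\rangle$.

Lemma \ref{Lem=Relation} gives $a^*b\xi=r_l\xi$, and $a^*b=ba^*$ on $K_j$ for $j\geq2$. Hence $a^*b^n\xi=r_l\,b^{n-1}\xi$ for $n\geq1$, and
\[
\langle b^n\xi,a^m\eta\rangle=r_l\,\langle b^{n-1}\xi,a^{m-1}\eta\rangle,\qquad m,n\geq1.
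\]
This reduces the claim to the case in which $m$ or $n$ is zero, where it follows from $a^*\xi=b^*\eta=0$.
\end{proof}

For $-1<r<1$ the series $k_r(x,y)=\sum_{n\geq0}r^nU_n(x)U_n(y)$ converges uniformly on $[-2,2]^2$. Its sum is strictly positive, by the classical formula
\begin{equation}\label{Eqn=Kernel}
k_r(2\cos\theta,2\cos\varphi)=\frac{1-r^2}{(1-2r\cos(\theta-\varphi)+r^2)(1-2r\cos(\theta+\varphi)+r^2)}.
\end{equation}
Indeed, $4r\sin\theta\sin\varphi\;k_r(2\cos\theta,2\cos\varphi)=\Pi(\theta-\varphi)-\Pi(\theta+\varphi)$, where
\[
\Pi(t)=1+2\sum_{n\geq1}r^n\cos nt=\frac{1-r^2}{1-2r\cos t+r^2}
\]
is the Poisson kernel, and \eqref{Eqn=Kernel} results from subtracting the two fractions.

\begin{proof}[Proof of Theorem \ref{Thm=Model}]
Choose an orthonormal basis in each $E_l$ and let $\Xi$ be their union. For $\xi\in\Xi\cap E_l$, $\eta\in\Xi$ and every polynomial $f$ in two variables we have
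\[
\langle f(X,Y)\xi,\eta\rangle=\delta_{\xi,\eta}\int f\,k_{r_l}\,d\mu ,
\]
because for $f=U_m(x)U_n(y)$ this is Lemma \ref{Lem=Moments}. So the closures $H_\xi$ of the spaces $\C[X,Y]\xi$, $\xi\in\Xi$, are mutually orthogonal, and
\[
f(X,Y)\xi\longmapsto f\sqrt{k_{r_l}}
\]
extends to an isometry $H_\xi\to L^2(\mu)$ carrying $X$ and $Y$ to multiplication by $x$ and $y$. This isometry is onto, since $k_{r_l}$ is continuous and strictly positive on $[-2,2]^2$. By Lemma \ref{Lem=Cyclic} the set $\Xi$ is countably infinite and $K=\bigoplus_{\xi\in\Xi}H_\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm=Main}}

Let $f$ be a bounded Borel function on the spectrum of $h$. By \eqref{Eqn=XY} and Theorem \ref{Thm=Model}, the operator $R_h-f(h)$ acts on $K$ as multiplication by $p+\sqrt d\,y-f(p+\sqrt d\,x)$. For each $x$ this function vanishes for at most one $y$, so its zero set is $\mu$-null by Fubini's theorem. Thus $R_h-f(h)$ is injective on $K$. As $K$ reduces this operator,
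\begin{equation}\label{Eqn=Kernelradial}
\ker(R_h-f(h))\subseteq\ell^2(W)_{\rad}.
\end{equation}

Suppose that $z\in\VNHecke$ satisfies $zh=f(h)z$. Then $R_hz\Omega=zR_h\Omega=zh\Omega=f(h)z\Omega$, so $z\Omega\in\overline{\cB\Omega}$ by \eqref{Eqn=Kernelradial} and \eqref{Eqn=Radial}. This means that $z\Omega=\exE_{\cB}(z)\Omega$, and $z\in\cB$ because $\Omega$ is separating. The choice $f(t)=t$ shows that $\cB$ is a masa. If $u\in\VNHecke$ is a unitary with $u\cB u^*\subseteq\cB$, then $uhu^*=f(h)$ for some bounded Borel function $f$. Hence $uh=f(h)u$ and $u\in\cB$, so $\cB$ is singular.

Finally, $h=R_h$ on radial vectors, so by \eqref{Eqn=Kernelradial} the projection onto $\ker(R_h-h)$ is $P_{\rad}$. In particular $P_{\rad}$ is central in $(\cB\cup\cB_r)'$, and $(\cB\cup\cB_r)'(1-P_{\rad})$ is the commutant of $\{X,Y\}$ in $B(K)$. By Theorem \ref{Thm=Model} this commutant is isomorphic to $L^\infty(\mu)\,\overline{\otimes}\,B(\ell^2(\N))$, which is homogeneous of type ${\rm I}_\infty$. \qed

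\begin{rmk}
The proof applies also to the radial algebra of $\VN(\mathbb{F}_n)$, $n\geq2$, with $S$ the set of free generators and their inverses, $L=2n$ and $p=0$. The only change is that the last display in the proof of Lemma \ref{Lem=Relation} now gives $-\delta_{s^{-1}}$. One therefore splits $E_1$ into the $\pm1$ eigenspaces of $\delta_s\mapsto\delta_{s^{-1}}$, on which $r_1=\mp1/d$. This recovers the theorems of Pytlik and R\u{a}dulescu quoted in the introduction, as well as the computation of the left-right measure in \cite{DM}.
\end{rmk}

\section{Non-conjugacy of generator masas in $q$-Gaussian algebras}\label{Sect=Gaussian}

Now let $q\in(-1,1)$, and let $\cHR$ be a real Hilbert space with complexification $\cH$. We first recall some standard material, for which we refer to \cite{BKS} and \cite{Ricard}. The {\bf $q$-Fock space} $\cFq(\cH)$ is the completion of $\bigoplus_{n\geq0}\cH^{\otimes n}$, with $\cH^{\otimes0}=\C\Omega$, for the inner product
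\[
\langle\xi_1\otimes\cdots\otimes\xi_n,\eta_1\otimes\cdots\otimes\eta_m\rangle=\delta_{n,m}\sum_{\pi\in S_n}q^{i(\pi)}\prod_{j=1}^n\langle\xi_j,\eta_{\pi(j)}\rangle,
\]
where $i(\pi)$ counts inversions. For $\xi\in\cHR$ the {\bf creation operators} $\ell(\xi)\zeta=\xi\otimes\zeta$ and $r(\xi)\zeta=\zeta\otimes\xi$ are bounded. Their adjoints, the {\bf annihilation operators}, delete the $j$-th factor of $\eta_1\otimes\cdots\otimes\eta_n$ with weight $q^{j-1}\langle\eta_j,\xi\rangle$, respectively $q^{n-j}\langle\eta_j,\xi\rangle$, and sum over $j$. The {\bf $q$-Gaussian algebra} $\Gamma_q(\cHR)$ is generated by the operators $s(\xi)=\ell(\xi)+\ell(\xi)^*$. It commutes with the operators $s_r(\xi)=r(\xi)+r(\xi)^*$, and $\Omega$ is a cyclic and separating trace vector for it.

For a unit vector $v\in\cHR$ the {\bf generator masa} is $\cA_v=\{s(v)\}''$. This algebra is diffuse, and $\overline{\cA_v\Omega}$ is the closed span $F_v$ of the vectors $v^{\otimes n}$, $n\in\N_0$. Let $P_v$ be the projection onto $F_v$.

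\begin{thm}\label{Thm=Gaussian}
Let $v,w\in\cHR$ be unit vectors with $v\neq\pm w$. If $(u_k)$ is a sequence of unitaries in $\cA_v$ tending weakly to $0$, then $\|\exE_{\cA_w}(xu_ky)\|_2\to0$ for all $x,y\in\Gamma_q(\cHR)$. In particular no unitary $u\in\Gamma_q(\cHR)$ satisfies $u\cA_vu^*\subseteq\cA_w$.
\end{thm}

As in \cite{CSW}, the first assertion is the condition in Popa's intertwining criterion \cite{PopaIntertwining}, and its source is the decay of $\langle v,w\rangle^n$. We replace the norm estimates of \cite{CSW} by the next lemma, which uses only the usual Wick ordering.

\begin{lem}\label{Lem=Compact}
If $T$ is a polynomial in left and right creation and annihilation operators, then $P_wTP_v$ is compact.
\end{lem}

\begin{proof}
The operator $P_wP_v$ maps $v^{\otimes n}/\|v^{\otimes n}\|$ to $\langle v,w\rangle^n\,w^{\otimes n}/\|w^{\otimes n}\|$. Since $|\langle v,w\rangle|<1$, it is compact.

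Let $q^N$ act on $\cH^{\otimes n}$ as the scalar $q^n$, and let $\cD$ be the unital algebra generated by $q^N$ and all the annihilation operators. Every element of $\cD$ leaves $F_v$ and $F_w$ invariant. Hence for $D_1,D_2\in\cD$ the operator
\[
P_wD_1^*D_2P_v=P_wD_1^*(P_wP_v)D_2P_v
\]
is compact. It remains to see that $T\in\operatorname{span}\cD^*\cD$. The formulas for the annihilation operators give
\begin{align*}
\ell(\xi)^*\ell(\eta)&=q\,\ell(\eta)\ell(\xi)^*+\langle\xi,\eta\rangle, &
\ell(\xi)^*r(\eta)&=r(\eta)\ell(\xi)^*+\langle\xi,\eta\rangle q^N, &
q^N\ell(\eta)&=q\,\ell(\eta)q^N,
\end{align*}
and the same relations with $\ell$ and $r$ interchanged. So $\cD c\subseteq c\cD+\cD$ for every creation operator $c$. Therefore $\operatorname{span}\cD^*\cD$ is stable under right multiplication by creation and annihilation operators. As it contains $1$, it contains $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm=Gaussian}]
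Suppose first that $x$ and $y$ are polynomials in the operators $s(\xi)$. Then $y\Omega=y_r\Omega$ for a polynomial $y_r$ in the operators $s_r(\xi)$, and
\[
\exE_{\cA_w}(xu_ky)\Omega=P_wxu_ky_r\Omega=(P_wxy_rP_v)\,u_k\Omega .
\]
This tends to $0$ in norm by Lemma \ref{Lem=Compact}. The general case follows from
\[
\|xu_ky-x_0u_ky_0\|_2\leq\|x-x_0\|_2\|y\|+\|x_0\|\,\|y-y_0\|_2,
\]
on choosing first the polynomial $x_0$ and then the polynomial $y_0$. Finally, a sequence $(u_k)$ as in the statement exists because $\cA_v$ is diffuse, and $u\cA_vu^*\subseteq\cA_w$ would give $\|\exE_{\cA_w}(uu_ku^*)\|_2=1$ for all $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BocaRad} F. Boca and F. R\u{a}dulescu, \emph{Singularity of radial subalgebras in ${\rm II}_1$ factors associated with free products of groups}, J. Funct. Anal. \textbf{103} (1992), 138--159.

\bibitem{BKS} M. Bo\.zejko, B. K\"ummerer and R. Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

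\bibitem{CSW} M. Caspers, A. Skalski and M. Wasilewski, \emph{On MASAs in $q$-deformed von Neumann algebras}, arXiv:1704.02804.

\bibitem{Davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DM} K. Dykema and K. Mukherjee, \emph{Measure-multiplicity of the Laplacian masa}, arXiv:1201.0527.

\bibitem{Dymara} J. Dymara, \emph{Thin buildings}, Geom. Topol. \textbf{10} (2006), 667--694.

\bibitem{FV} A. Freslon and R. Vergnioux, \emph{The radial MASA in free orthogonal quantum groups}, arXiv:1601.04204.

\bibitem{PopaScan} S. Popa, \emph{Notes on Cartan subalgebras in type ${\rm II}_1$ factors}, Math. Scand. \textbf{57} (1985), 171--188.

\bibitem{PopaIntertwining} S. Popa, \emph{Strong rigidity of ${\rm II}_1$ factors arising from malleable actions of $w$-rigid groups, I}, Invent. Math. \textbf{165} (2006), 369--408.

\bibitem{Pytlik} T. Pytlik, \emph{Radial functions on free groups and a decomposition of the regular representation into irreducible components}, J. Reine Angew. Math. \textbf{326} (1981), 124--135.

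\bibitem{PytlikSzwarc} T. Pytlik and R. Szwarc, \emph{An analytic family of uniformly bounded representations of free groups}, Acta Math. \textbf{157} (1986), 287--309.

\bibitem{Radulescu} F. R\u{a}dulescu, \emph{Singularity of the radial subalgebra of $\mathcal{L}(F_N)$ and the Puk\'anszky invariant}, Pacific J. Math. \textbf{151} (1991), 297--306.

\bibitem{Ricard} \'E. Ricard, \emph{Factoriality of $q$-Gaussian von Neumann algebras}, Comm. Math. Phys. \textbf{257} (2005), 659--665.

\bibitem{SinclairSmith} A. M. Sinclair and R. R. Smith, \emph{The Laplacian MASA in a free group factor}, Trans. Amer. Math. Soc. \textbf{355} (2003), 465--475.

\bibitem{Trenholme} A. R. Trenholme, \emph{Maximal abelian subalgebras of function algebras associated with free products}, J. Funct. Anal. \textbf{78} (1988), 342--350.

\end{thebibliography}

\end{document}
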